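\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rHom}{\overline{\mathrm{Hom}}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\sh}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Colored $\slf(N)$-Rasmussen invariants]{Linear independence of the colored $\slf(N)$-Rasmussen invariants}
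\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wu's equivariant colored $\slf(N)$-homology gives a Rasmussen-type bound on the slice genus for each rank $N$ and each color $m$. We prove that the invariants with $1\leq m\leq N/2$ are linearly independent, even on topologically slice knots. We also prove that each color obstructs the sliceness of knots on which the invariants of all smaller colors vanish in all ranks.

Both results come from a family of twisted torus knots, along which the colored slice-Bennequin inequality stops being sharp at a point that depends on the rank and the color.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\subsection{Background}
Rasmussen \cite{Ras} extracted a bound on the smooth slice genus $g_4$ from Lee's deformation \cite{Lee} of Khovanov homology. Using Gornik's deformation \cite{Gornik}, Lobb \cite{Lobb} and Wu \cite{Wu-filt} did the same for $\slf(N)$-homology. Wu then constructed the colored $\slf(N)$-homology \cite{Wu-color} and its equivariant version \cite{Wu-equi}, with a view to extending these applications to all exterior powers of the defining representation.

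The extension appears in \cite{Wu-gen}. Let $P$ be a monic polynomial of degree $N+1$ that is \emph{generic}, meaning that $P'$ has $N$ distinct roots. For a knot $K$ colored by $m$, the deformed homology $H_P(K)$ is a filtered space of dimension $\binom{N}{m}$. The colored Rasmussen invariant $s_P^{(m)}(K)$ is the average of its highest and lowest filtration degrees. Wu proved that
\[
|s_P^{(m)}(K)|\leq 2m(N-m)g_4(K) \qquad\text{and}\qquad s_P^{(m)}=s_P^{(N-m)}.
\]

This leaves open whether the colors carry any concordance information of their own. Rose and Wedrich \cite{RW} raised the problem of deciding the dependence or independence of the invariants that come from colored deformations. The earlier independence results that we know of concern the color $1$. Lewark \cite{Lewark} showed that $\tau$ and the uncolored invariants of ranks $2$ and $N$ are independent for each $N\geq3$. Lewark and Lobb \cite{LL} showed that the uncolored invariants depend on $P$, and Sch\"utz \cite{Schuetz} showed that in rank $3$ they depend on the characteristic.

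\subsection{Main results}
Let $1\leq m<N$. A \emph{datum of color $m$ and rank $N$}, or of \emph{type} $(m,N)$, is a pair $(P,S)$, where $P$ is generic of degree $N+1$ and $S$ is a set of $m$ roots of $P'$. Reducing the deformed homology at $S$, as \cite{LL} does for $m=1$, gives a homomorphism $s_{P,S}$ from the smooth concordance group to $\zed$. It satisfies $|s_{P,S}|\leq 2m(N-m)g_4$. Up to a bounded error, $s_P^{(m)}$ is the average of the largest and the smallest of the $s_{P,S}$. See Proposition \ref{prop-basic}.

\begin{theorem}\label{thm-independence}
For every pair $(m,N)$ with $1\leq m\leq N/2$, choose any datum $(P,S)$ of type $(m,N)$. The resulting homomorphisms $s_{P,S}$ are linearly independent over $\mathbb{R}$ on topologically slice knots.

The corresponding invariants $s_P^{(m)}$ are linearly independent as well. In fact, no non-trivial linear combination of them is bounded on topologically slice knots.
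\end{theorem}

Thus, once a potential is fixed in each rank, the identities $s_P^{(m)}=s_P^{(N-m)}$ generate all linear relations among Wu's invariants. The next theorem compares one color with all smaller colors at once.

\begin{theorem}\label{thm-hierarchy}
Let $m\geq2$ and $N\geq m^2-m+2$. There is a topologically slice knot $J$ such that
\begin{enumerate}[(i)]
\item $s_{P,S}(J)>0$ for every datum of type $(m,N)$;
\item $s_{P,S}(J)=0$ for every datum of color less than $m$, whatever its rank;
\item $s_{P,S}(J)=0$ for every datum of rank less than $N$.
\end{enumerate}
\end{theorem}

For example, the $2$-colored $\slf(4)$-homology shows that the multiples of a certain knot have unbounded slice genus, although the uncolored homomorphisms vanish on that knot for every rank, potential and root.

\begin{corollary}\label{cor-summand}
Let $m\geq2$, and let $\mathcal{T}_m$ be the group of smooth concordance classes of topologically slice knots on which all $s_{P,S}$ of color less than $m$ vanish. Then $\mathcal{T}_m$ has a summand $\zed^{\infty}$ that is detected by invariants of color $m$.
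\end{corollary}

We deduce these results from the behavior of one family of knots. For $l\geq2$ and $j,k\geq0$, let $K(l,j,k)$ be the closure of the $l$-strand braid
\[
\beta(l,j,k)=\sigma_1^{-2k}(\sigma_1\sigma_2\cdots\sigma_{l-1})^{lj+1}.
\]
This is the torus knot $T(l,lj+1)$ with $k$ negative full twists on two adjacent strands. Put
\[
M=m(N-m),\qquad D=Nm(N-m).
\]
The number $D$ is even. The slice-Bennequin inequality for $K=K(l,j,k)$ reads
\begin{equation}\label{eq-bennequin}
s_{P,S}(K)\geq M\,(l(l-1)j-2k).
\end{equation}

\begin{theorem}\label{thm-threshold}
Let $1\leq m<N\leq l$. There is a constant $C=C(m,N,l)$ such that the following hold for all $j\geq C$, all $k\geq0$ and all data of type $(m,N)$.
\begin{enumerate}[(a)]
\item If $N<l$, then \eqref{eq-bennequin} is an equality.
\item If $N=l$ and $2k\leq jD-C$, then \eqref{eq-bennequin} is an equality.
\item If $N=l$ and $2k\geq jD+C$, then \eqref{eq-bennequin} is strict.
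\end{enumerate}
\end{theorem}

\subsection{Structure of the proof}
Section \ref{sec-algebra} contains two elementary lemmas and states the results of Elias--Hogancamp \cite{EH} and Gorsky--Hogancamp \cite{GH} that we need. In Section \ref{sec-invariants}, we define $s_{P,S}$ and express the failure of \eqref{eq-bennequin} to be sharp as a divisibility exponent, which we call the defect.

In Section \ref{sec-twist}, we use fork sliding to confine the terms of a power of the colored full twist to a polygon in the plane of bidegrees. In Section \ref{sec-stability}, we deduce that the defect can change only near $2k=jD$.

Section \ref{sec-strict} shows that the defect does change there. If it did not, a certain product of morphisms would be null-homotopic. We deform the theory in the potential and in the link-splitting parameters simultaneously, toward a configuration of points built from roots of unity. In this deformation the product would be divisible by the deformation parameter, and its powers would give non-zero classes of lower degree than the full twist allows. The main theorems are proved in Section \ref{sec-proofs}.

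\subsection{Some remarks}
Stabilization under infinite twisting goes back to Rozansky \cite{Roz} and Cautis \cite{Cautis}. Hubbard and Lee \cite{HL} studied the stability of the Khovanov transverse invariant under twisting a subset of the strands. Lemma \ref{lem-twist} is a version for webs of the action of the full twist on cells in \cite{EH}, and Lemma \ref{lem-eigen} adapts their construction of eigenobjects. The link-splitting deformation is due to Batson and Seed \cite{BS} and, in the form used here, to \cite{GH}.

Our choice of deformation was suggested by the conjectures of Gorsky, Negu\c{t} and Rasmussen \cite{GNR}. The configuration of Lemma \ref{lem-points} determines a curve in a Hilbert scheme, along which the line bundles expected to represent the two twists have degrees $D/2$ and $1$. This picture is not used in the proofs.

We work over $\C$ throughout. We do not determine the size of the jump in Theorem \ref{thm-threshold}(c), which may depend on the datum.

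\section{Algebraic Preliminaries}\label{sec-algebra}

\subsection{Degrees and partitions}
Our complexes have a homological degree $h$ and a polynomial degree $q$, in which an indeterminate has degree $2$. We put $\delta=h+q/2$ and record bidegrees as pairs $(h,\delta)$. So an indeterminate has degree $(0,1)$ and a differential has degree $(1,1)$. We write $X\sh{p}$ for $X$ with all degrees raised by $p$, and $X\{q^a\}$ for $X$ with $q$ raised by $a$.

A composition $\nu$ is a finite sequence of non-negative integers. We compare compositions by the dominance order on their decreasing rearrangements. We identify a partition $\nu$ with the set $\{(i,r)\mid 0\leq i<\nu_{r+1}\}$, and put
\[
h(\nu)=\sum_{(i,r)\in\nu}2r,\qquad \delta(\nu)=\sum_{(i,r)\in\nu}(i+r),\qquad p(\nu)=(h(\nu),\delta(\nu)).
\]
The same notation applies to compositions after rearranging. We reserve the symbols
\[
\lambda=(m^l),\qquad \lambda^*=(N^m),\qquad \mu^r=(m+r,m-r)\quad(0\leq r\leq m).
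\]
Note that $\lambda^*$ dominates every partition of $mN$ whose parts are at most $N$. Direct computation gives
\begin{equation}\label{eq-mu}
p(\mu^r)-p(\mu^0)=(-2r,\,r(r-1)).
\end{equation}

\begin{lemma}\label{lem-delta}
Let $N\leq l$, and let $\nu>\lambda$ be a partition with $\nu_1\leq N$. Then $\delta(\nu)\leq\delta(\lambda)-1$, unless $N=l$ and $\nu=\lambda^*$. In the latter case, $p(\lambda^*)-p(\lambda)=(-D,0)$.
\end{lemma}

\begin{proof}
The partition $\nu$ has at most $l$ parts; pad it with zeros. Since $\sum_r(\nu_r-m)=0$,
\begin{align*}
\delta(\nu)-\delta(\lambda)&=\frac12\sum_r(\nu_r^2-m^2)+\sum_r(r-1)(\nu_r-m)\\
&=-\frac1{2l}\sum_{r<s}(\nu_r-\nu_s)\bigl(l-(\nu_r-\nu_s)\bigr).
\end{align*}
Every difference $\nu_r-\nu_s$ lies between $0$ and $N\leq l$. So this integer is negative unless every difference is $0$ or $l$, which forces $N=l$ and $\nu=\lambda^*$. Finally, for $l=N$ we have $h(\lambda^*)-h(\lambda)=Nm(m-1)-Nm(N-1)=-D$.
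\end{proof}

\subsection{Alternating polynomials}
Give $x_1,\dots,x_n$ degree $(0,1)$ and $y_1,\dots,y_n$ degree $(2,1)$. For an $n$-element set $E\subset\zed_{\geq0}^2$, let $\Delta_E=\det(x_s^iy_s^r)$, with rows indexed by $s$ and columns by $(i,r)\in E$. These determinants generate an ideal $\mathcal{J}_n\subset\C[x,y]$. For a partition $\nu$ of $n$, the degree of $\Delta_\nu$ is $p(\nu)$.

When $n=ml$, we divide the indices into $l$ consecutive blocks of size $m$, and write them as pairs $(a,i)$ with $0\leq a<l$ and $0\leq i<m$. If $y_{a,i}=y_a$ depends only on the block, then the matrix defining $\Delta_\lambda$ factors into Vandermonde matrices, and
\begin{equation}\label{eq-rectangle}
\Delta_\lambda=\pm\prod_a\prod_{i<i'}(x_{a,i}-x_{a,i'})\cdot\prod_{a<a'}(y_a-y_{a'})^m.
\end{equation}

\begin{lemma}\label{lem-points}
Let $l=N$ and $\zeta=e^{2\pi\sqrt{-1}/N}$. Let $c$ be the point $x_{a,i}=\zeta^{a+i}$, $y_{a,i}=\zeta^a$.
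\begin{enumerate}[(a)]
\item $\Delta_\lambda(c)\neq0$.
\item Every homogeneous element of $\mathcal{J}_{mN}$ with $\delta<\delta(\lambda)$ vanishes at $c$.
\item $\Delta_{\mu^1}$, formed from the variables of the first two blocks, does not vanish at $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq-rectangle}.

View $c$ as a set of $mN$ points in the plane. They satisfy $\prod_{i=0}^{m-1}(x-\zeta^iy)=0$ and $y^N=1$. On $c$, these equations express any monomial of degree $e$ through the monomials $x^iy^r$ with $(i,r)\in\lambda$ and $i+r\leq e$. If $\Delta_E(c)\neq0$, then the monomials indexed by $E$ are independent on $c$. So, for every $e$, the set $E$ has at most as many elements with $i+r\leq e$ as $\lambda$ has. Therefore $\Delta_E$ has $\delta\geq\delta(\lambda)$. This proves (b).

For (c), suppose that $g(x)+yg'(x)$ vanishes on the first two blocks, where $g,g'$ are polynomials with $\deg g\leq m$ and $\deg g'\leq m-2$. Then $g+\zeta^ag'=\kappa_a\prod_i(x-\zeta^{a+i})$ for $a=0,1$. The coefficients of $x^m$ give $\kappa_0=\kappa_1$. The coefficients of $x^{m-1}$ then give $\kappa_0(1-\zeta^m)=0$. Hence $g=g'=0$.
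\end{proof}

\subsection{Full twists and Soergel bimodules}
We write tensor products of objects and of morphisms by juxtaposition, and composition by $\circ$. Let $\sB_w$, $w\in S_n$, be the indecomposable Soergel bimodules over $\C[x_1,\dots,x_n]$. Let $F_n$ be the Rouquier complex of the positive full twist, where a positive crossing is $\sB_s\to\one\{q^{-1}\}$ in homological degrees $0$ and $1$.

We label the two-sided cells by partitions, so that the longest element $w_\nu$ of the Young subgroup $S_\nu$ lies in the cell $\nu$. Up to shift, the $\sB_w$ with $w$ in a cell $\geq\nu$ are exactly the indecomposable summands of the bimodules $X\sB_{w_\nu}Y$, where $X,Y$ are Soergel bimodules.

\begin{theorem}\cite[Subsections 1.5 and 1.7]{EH}\label{thm-EH}
For each partition $\nu$ of $n$, there is a chain map $\alpha_\nu:\one\to F_n$ of degree $p(\nu)$ with the following property. For every $w$ in the cell $\nu$, the complex $\sB_w\Cone(\alpha_\nu)$ is homotopy equivalent to a complex whose indecomposable summands lie in cells $>\nu$.
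\end{theorem}

In \cite{EH}, the partitions are transposed and the full twist multiplies from the left. The anti-involution that reverses tensor products fixes $F_n$ and each two-sided cell, so it converts their statement into the one above.

A \emph{$y$-ification} of a complex $X$ is an endomorphism $\partial$ of $X[y_1,\dots,y_n]$ of degree $(1,1)$ that reduces to the differential at $y=0$ and satisfies $\partial^2=\sum_sy_s(x_s-x_s')$. Here $x_s$ and $x_s'$ denote the left and right actions. Morphisms between two $y$-ifications form an ordinary complex.

\begin{theorem}\cite{GH}\label{thm-GH}
The Rouquier complex of a pure braid has a $y$-ification, which is unique up to homotopy equivalence. Let $\tilde F_n$ be that of $F_n$. Every chain map $\one\to F_n$ lifts to a closed morphism $\one\to\tilde F_n$. There is a closed morphism $\Psi:\tilde F_n\to\one$ of degree zero such that, for every $k\geq1$, composition with $\Psi^k$ identifies the homology of $\Hom(\one,\tilde F_n^k)$ with $\mathcal{J}_n^k$.
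\end{theorem}

Since $\C[x,y]$ is commutative, it follows that
\begin{equation}\label{eq-commute}
\alpha\alpha'\simeq\alpha'\alpha:\one\to F_nF_n
\end{equation}
for any two chain maps $\alpha,\alpha':\one\to F_n$ of even homological degree.

\section{Reduced Colored Rasmussen Invariants}\label{sec-invariants}

\subsection{Webs and their complexes}
We use the matrix factorizations $C_f(\Gamma)$ of \cite{Wu-equi}, defined over $R_B=\C[B_1,\dots,B_N]$, and suppress the $\zed_2$-grading. A \emph{web} is an MOY graph whose edges all point upward. Let $\W(\nu,\nu')$ be the graded, additive, idempotent complete category generated by the factorizations of webs with colors $\nu$ at the top and $\nu'$ at the bottom. We write $\Hom$ for homotopy classes of morphisms of factorizations, of all degrees, and also for the resulting complex of morphisms between two complexes of webs.

Juxtaposition denotes stacking, with the left factor on top, and $\one_\nu$ is the web of vertical strands. A web \emph{passes through} $\nu$ if it has the form $W_1W_2$ with $W_2\in\W(\nu,\nu')$. We use the following known facts.

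\begin{enumerate}[(W1)]
\item A web with an edge of color greater than $N$ is zero. The spaces $\Hom(W,W')$ are finitely generated free graded $R_B$-modules. The ring $\End(\one_\nu)$ is the tensor product over $R_B$ of the rings $A_{\nu_i}$. Here $A_k=\Sym(\mathbb{X}|\mathbb{Y})$ for alphabets of sizes $k$ and $N-k$, and $B_i$ is the $i$-th elementary symmetric polynomial in $\mathbb{X}\cup\mathbb{Y}$. A symmetric polynomial in all the variables on a horizontal slice of a web acts independently of the slice. See \cite[Sections 3, 4 and 9]{Wu-equi}.

\item The unnormalized complex $\hat C_f$ of a crossing of sign $\pm$ and colors $a\geq b$ lies in homological degrees between $0$ and $\pm b$. Its term in degree $\pm b$ is the web with one rung of color $a-b$, shifted by $q^{\mp b}$. Its other terms pass through $(a+r,b-r)$, in some order, with $r\geq1$. The product of two such one-rung webs is the direct sum of $\one$ and webs of the latter kind. See \cite[Sections 5 and 6]{Wu-equi}.

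\item The complexes $\hat C_f$ are invariant under Reidemeister moves II and III and under fork sliding. Removing a positive crossing between two edges of colors $a,b$ that meet at a trivalent vertex costs a shift $q^{ab}$. See \cite[Sections 7 and 8]{Wu-equi}. The last statement is proved there when one color is $1$. The general case follows by induction, using fork sliding and digon removal; see also \cite{QR}.

\item There is a graded monoidal functor from Soergel bimodules to $\W(1^n,1^n)$ that respects the variables $x_s,x'_s$ and sends Rouquier complexes to the complexes $\hat C_f$. It sends $\sB_{w_\nu}$ to $V_\nu\overline V_\nu$, where $V_\nu\in\W(1^n,\nu)$ splits every edge into edges of color $1$ and $\overline V_\nu$ is its reflection. See \cite{Becker,QR,RW,Wedrich}.

\item By digon removal, $\overline V_\nu V_\nu$ is a non-zero direct sum of shifts of $\one_\nu$, and the degree zero part of $\End(V_\nu)$ is $\C$. Here all parts of $\nu$ are at most $N$.
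\end{enumerate}

\subsection{Specialization and reduction}\label{subsec-reduction}
Let $(P,S)$ be a datum of type $(m,N)$, and let $\Omega$ be the set of roots of $P'$. We specialize $R_B\to\C[t]$, with $\deg t=(0,1)$, by sending $B_i$ to the $i$-th elementary symmetric function of $t\Omega$. Setting $t=1$ recovers $H_P$ and turns the grading into its quantum filtration.

After $t$ is inverted, $\End(\one_\nu)$ becomes a product of copies of $\C[t^{\pm1}]$. They are indexed by \emph{states}, that is, sequences of subsets of $\Omega$ of sizes $\nu_i$. So $\one_\nu$ splits into summands indexed by states. Let $\one_S$ be the summand of $\one_\lambda$ for the state $(S,\dots,S)$.

\begin{lemma}\label{lem-thick}
If $W\in\W(\lambda,\lambda)$ passes through a composition with a part greater than $m$, then $W\one_S=0$.
\end{lemma}

\begin{proof}
Split $W\one_S$ according to the state on the slice in question. On each summand, the symmetric polynomials in all the variables act by evaluation on this state, and also by evaluation on $l$ copies of $S$. The first multiset has more than $m$ distinct elements and the second does not. So an invertible scalar acts by zero.
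\end{proof}

The ring $A=A_m$ acts centrally on each category $\W(\nu,\lambda)$ through the first bottom end point. It is a polynomial ring and is finite over $R_B$. By (W1), the morphism spaces are maximal Cohen--Macaulay $A$-modules, so they are free over $A$. Define the \emph{reduced morphisms} by
\[
\rHom_S(W,W')=\Hom(W,W')\otimes_A\C[t],\qquad \mathbb{X}\mapsto tS,\quad\mathbb{Y}\mapsto t(\Omega\setminus S).
\]
They form free $\C[t]$-modules. They can be composed, and they can be multiplied on the left by arbitrary morphisms. At $t=0$ they do not depend on $(P,S)$.

The element
\[
\varepsilon_S=\prod_{x\in\mathbb{X}}\ \prod_{\omega\in\Omega\setminus S}(x-\omega t)
\]
annihilates the kernel of $A\otimes_{R_B}\C[t]\to\C[t]$, and its image in $\C[t]$ is non-zero. So multiplication by $\varepsilon_S$ is a well defined map of degree $(0,M)$ from reduced morphisms to unreduced ones.

\subsection{The defect of a braid}
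Color an $l$-strand braid $\beta$ by $m$. Let $\br{\beta}$ be $\hat C_f(\beta)$, shifted so that its oriented resolution $\one=\one_\lambda$ lies in degree $(0,0)$. Lemma \ref{lem-thick} applies to all its other terms, so $\br\beta\one_S\cong\one_S$.

For a reduced or unreduced morphism $g:\one\to\br\beta$, let $\ev_S(g)\in\C[t]$ be the value at the state $(S,\dots,S)$ of its component in $\End(\one)$. The map $\ev_S$ vanishes on boundaries and is multiplicative. A homotopy equivalence of degree zero changes it by a non-zero constant.

Suppose that $\beta$ has writhe $w$ and closes to a knot $K$. The complex computing the equivariant homology of $K$ is $\Hom(\one,\br\beta)\{q^{M(w-l)}\}$. Since $\dim H_P(K)=\binom Nm$ by \cite{Wu-gen}, the maps $\ev_S$, for all $m$-element subsets $S\subset\Omega$, together give an isomorphism on homology after $t$ is inverted. Hence the homology of $\rHom_S(\one,\br\beta)$ has rank one, and $\ev_S$ identifies its torsion-free quotient with an ideal $(t^d)$ of $\C[t]$.

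\begin{definition}\label{def-s}
The \emph{defect} of $\beta$ is $\df_S(\beta)=d\geq0$. We put
\[
s_{P,S}(K)=M(w-l+1)+2\,\df_S(\beta).
\]
\end{definition}

For a positive braid, the oriented resolution is the top term of $\br\beta$. Its inclusion is a chain map with $\ev_S=1$, so the defect is zero.

\begin{proposition}\label{prop-basic}\mbox{}
\begin{enumerate}[(a)]
\item $s_{P,S}$ is a concordance homomorphism, and $|s_{P,S}|\leq2Mg_4$.
\item If $K$ is strongly quasipositive of genus $g$, then $s_{P,S}(K)=2Mg$.
\item $\bigl|s_P^{(m)}-\frac12(\max_Ss_{P,S}+\min_Ss_{P,S})\bigr|\leq M$.
\end{enumerate}
\end{proposition}

\begin{proof}
The argument is the standard one; compare \cite{LL}. Cut $K$ open at a point. A graph with two end points is isomorphic to a sum of shifts of an arc \cite{QR,Wedrich}. So the complex of $K$ is a complex $C(K)$ of free $A$-modules whose homotopy type depends only on $K$. By definition, $s_{P,S}(K)$ is the $q$-degree of the generator of the torsion-free quotient of the homology of $(C(K)\otimes_A\C[t])\{q^M\}$. Connected sum corresponds to the tensor product of these reduced complexes, so additivity follows from the K\"unneth formula.

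A connected cobordism of genus $g$ between two knots induces an $A$-linear chain map of $q$-degree $2Mg$, which is an isomorphism on homology after $t$ is inverted \cite{Wu-gen,ETW}. Applying this in both directions proves (a). A strongly quasipositive knot has a braid with $w-l+1=2g$. So (b) follows from (a) and $\df_S\geq0$.

For (c), the reduction map and multiplication by $\varepsilon_S$ both have $q$-degree $M$ with the above normalization. The first shows that a class in $H_P(K)$ with $\ev_S\neq0$ has filtration degree at least $s_{P,S}-M$. The second shows that the basis vector dual to $\ev_S$ has filtration degree at most $s_{P,S}+M$. So the lowest and highest filtration degrees are within $M$ of $\min_Ss_{P,S}$ and $\max_Ss_{P,S}$, respectively.
\end{proof}

\section{Powers of the Colored Full Twist}\label{sec-twist}

We say that a complex is \emph{built from} a collection of complexes if it lies in their closure under extensions in the homotopy category. No shifts are implied. A complex built from shifted webs is homotopy equivalent to one whose terms are sums of those shifted webs.

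For a composition $\nu$, let $T_\nu$ be the complex $\hat C_f$ of the positive full twist on strands colored by $\nu$, shifted by $q^{\sum_i\nu_i(\nu_i-1)}$. It is invertible by (W3). If $\gamma=\sigma_1\cdots\sigma_{l-1}$, then $\gamma^l$ is the full twist and $\br{\gamma^l}\simeq T_\lambda\sh{-p(\lambda)}$.

\begin{lemma}\label{lem-twist}\mbox{}
\begin{enumerate}[(a)]
\item $T_\nu W\simeq WT_{\nu'}$ for every web $W\in\W(\nu,\nu')$.
\item $T_\nu^{\pm1}$ is built from one copy of $\one_\nu\sh{\pm p(\nu)}$ and finitely many shifted webs that pass through compositions $>\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we may assume that $W$ has a single trivalent vertex, with edges $a$, $b$ and $a+b$. Slide it through the full twist. The edges $a$ and $b$ acquire two crossings, whose removal costs $q^{2ab}$. This is accounted for by
\[
a(a-1)+b(b-1)+2ab=(a+b)(a+b-1).
\]

For (b), write the full twist as a product of conjugates of squares of generators, one for each pair of strands. By (W2), the square of a crossing of colors $a\geq b$ is built from $\one\{q^{-2b}\}$, in homological degree $2b$, and webs that pass through more dominant compositions. This description is preserved by conjugation, and the shifts add under products. So $\one_\nu$ occurs with
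\[
h=2\sum_{i<i'}\min(\nu_i,\nu_{i'})=h(\nu),\qquad q=-h(\nu)+\sum_i\nu_i(\nu_i-1).
\]
This is the degree $p(\nu)$. The inverse is treated in the same way.
\end{proof}

\begin{lemma}\label{lem-polygon}
For each composition $\nu$ with parts at most $N$, there are a finite set of webs and a constant $C$ with the following property. For every $j\in\zed$, the complex $T_\nu^j$ is built from webs in this set, with shifts that lie within distance $C$ of
\[
j\cdot\conv\{p(\nu')\mid \nu'\geq\nu,\ \nu'_1\leq N\}.
\]
\end{lemma}

\begin{proof}
We use descending induction on $\nu$. We treat $j\geq0$; the case $j<0$ is the same. By Lemma \ref{lem-twist}(b), $T_\nu$ is built from $\one_\nu\sh{p(\nu)}$ and webs $W_i\sh{p_i}$, where $W_i=W_i'W_i''$ passes through some $\nu^i>\nu$. We discard the $W_i$ for which $\nu^i$ has a part greater than $N$, since they are zero. Expanding one factor at a time, we see that $T_\nu^j$ is built from $\one_\nu\sh{jp(\nu)}$ and the complexes
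\[
T_\nu^{e}W_i\sh{(j-1-e)p(\nu)+p_i},\qquad 0\leq e<j.
\]
By Lemma \ref{lem-twist}(a), $T_\nu^eW_i\simeq W_i'T_{\nu^i}^eW_i''$. Now apply the induction hypothesis to the finitely many $\nu^i$.
\end{proof}

\section{Stability under Twisting}\label{sec-stability}

Fix a datum of type $(m,N)$ and an integer $l\geq2$. Abbreviate $\df_S(\beta(l,j,k))$ to $d(j,k)$. Since $\beta(l,j,0)$ is positive, $d(j,0)=0$.

The projection $\pi:\br{\sigma_1^{-2}}\to\one$ onto the lowest term is a chain map. Its cone is built from webs on the first two strands that lie in homological degrees $\geq0$ and pass through some $\mu^r$ with $r\geq1$. It induces a chain map $\br{\beta(l,j,k+1)}\to\br{\beta(l,j,k)}$ that commutes with $\ev_S$. The cone of this map is
\[
Z_{j,k}=\br{\sigma_1^{-2}}^k\,\Cone(\pi)\,\br{\gamma^l}^j\,\br{\gamma}.
\]
Both braids close to knots, so $\rHom_S(\one,Z_{j,k})$ is acyclic after $t$ is inverted. The long exact sequence gives the implication
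\begin{equation}\label{eq-criterion}
H^0(\rHom_S(\one,Z_{j,k}))=0\text{ in all degrees }q\geq0\ \Longrightarrow\ d(j,k+1)=d(j,k).
\end{equation}
Indeed, the chain map shows that $d(j,k)\leq d(j,k+1)$. Under the hypothesis, a class with $\ev_S=t^{d(j,k)}$ lifts, which gives the opposite inequality.

If $W=W'W''$ passes through $\mu^r$, then Lemma \ref{lem-twist}(a) gives
\begin{equation}\label{eq-slide}
\br{\sigma_1^{-2}}^kW\simeq W'T_{\mu^r}^{-k}W''\sh{kp(\mu^0)}.
\end{equation}

Our first estimate is uniform in the rank.

\begin{proposition}\label{prop-uniform}
If $2k>m(l-1)(lj+1)$, then $d(j,k+1)=d(j,k)$.
\end{proposition}

\begin{proof}
By (W2), the right side of \eqref{eq-slide} lies in homological degrees at least $2km-2k(m-r)\geq2k$. The complex $\br{\gamma^{lj+1}}$ lies in homological degrees at least $-m(l-1)(lj+1)$. So $Z_{j,k}$ is equivalent to a complex in positive homological degrees, and \eqref{eq-criterion} applies.
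\end{proof}

\begin{proposition}\label{prop-window}
Let $N\leq l$. There is a constant $C$, depending only on $m,N,l$, such that $d(j,k+1)=d(j,k)$ in each of the following cases:
\begin{enumerate}[(a)]
\item $N<l$ and $j\geq C$;
\item $N=l$ and $|2k-jD|\geq C$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $m,N,l$. Using \eqref{eq-mu}, put
\begin{align*}
Q'&=\conv\{p(\mu^0)-p(\mu^r)\mid1\leq r\leq m\}=\conv\{(2r,-r(r-1))\mid1\leq r\leq m\},\\
Q&=\conv\{p(\nu)-p(\lambda)\mid\nu>\lambda,\ \nu_1\leq N\}.
\end{align*}
By \eqref{eq-slide} and Lemma \ref{lem-polygon}, the complex $\br{\sigma_1^{-2}}^k\Cone(\pi)$ is built from a fixed finite set of webs, with shifts at bounded distance from $kQ'$. As webs on $l$ strands, they all pass through compositions $\nu>\lambda$. Slide $\br{\gamma^l}^j$ to that slice by Lemma \ref{lem-twist}(a), and apply Lemma \ref{lem-polygon} again. We find that $Z_{j,k}$ is built from a fixed finite set of webs, with shifts at bounded distance from $jQ+kQ'$. Hence $\rHom_S(\one,Z_{j,k})$ is homotopy equivalent to a complex $Y$ of free $\C[t]$-modules whose generators have degrees at bounded distance from $jQ+kQ'$.

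We claim that, for suitable $C$, all generators of $Y^{-1}$ and $Y^0$ have negative $q$-degree. In case (a), Lemma \ref{lem-delta} shows that $\delta\leq-j$ on $jQ+kQ'$, and the claim follows.

In case (b), the only vertex of $Q$ with $\delta\geq0$ is $(-D,0)$, by Lemma \ref{lem-delta}. The only vertex of $Q'$ with $\delta\geq0$ is $(2,0)$. So there is $\kappa>0$ such that $|h+D|\leq-\kappa\delta$ on $Q$ and $|h-2|\leq-\kappa\delta$ on $Q'$. It follows that
\[
|h-(2k-jD)|\leq-\kappa\delta\qquad\text{on } jQ+kQ'.
\]
Where $h$ is bounded, $\delta$ therefore tends to $-\infty$ as $|2k-jD|$ grows. This proves the claim.

By the claim, $Y^{-1}$ and $Y^0$ agree with their localizations at $t$ in all degrees $q\geq0$. The localization of $Y$ is acyclic. So $H^0(Y)$ vanishes in these degrees, and \eqref{eq-criterion} applies.
\end{proof}

\section{Strictness of the Slice-Bennequin Inequality}\label{sec-strict}

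In this section, $l=N$ and $n=mN$. We prove the following.

\begin{proposition}\label{prop-strict}
Let $j\geq1$ and $2k>jh(\lambda)$. Then $\df_S(\beta(N,j-1,k))>0$ for every datum of type $(m,N)$.
\end{proposition}

\subsection{A two-parameter deformation}
We use (W4) to regard Soergel bimodules as objects of $\W(1^n,1^n)$. Let $F=F_n$, let $G$ be $F_{2m}$ placed on the first $2m$ strands, and let $V=V_\lambda$. Lemma \ref{lem-twist}(a) gives
\begin{equation}\label{eq-cable}
FV\simeq VT_\lambda,\qquad GV\simeq VT_{\mu^0},
\end{equation}
where $T_{\mu^0}$ is placed on the first two strands.

By Theorem \ref{thm-GH}, there are closed morphisms $\tilde\alpha:\one\to\tilde F$ and $\tilde\varphi,\tilde\chi:\one\to\tilde G$ with
\[
\Psi\circ\tilde\alpha=\Delta_\lambda,\qquad\Psi\circ\tilde\varphi=\Delta_{\mu^0},\qquad\Psi\circ\tilde\chi=\Delta_{\mu^1}.
\]
Their degrees are $p(\lambda)$, $p(\mu^0)$ and $p(\mu^1)$. We omit the tilde when we set $y=0$.

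Let $u$ be a variable of degree $(2,0)$. We specialize the coefficients to $\C[t,u]$ by taking
\[
\Omega=\{1,\zeta,\dots,\zeta^{N-1}\},\qquad y_{a,i}=\zeta^aut,
\]
and we put $S_0=\{1,\zeta,\dots,\zeta^{m-1}\}$. On a boundary colored by $1^n$ or by $\lambda$, let $z$ be $\sum_a\zeta^aut\,z_a$, where $z_a$ is the sum of the variables in the $a$-th block or on the $a$-th strand. We consider \emph{curved complexes}, that is, finite sums of shifted objects with an operator $\partial$ such that $\partial^2=z_{\mathrm{top}}-z_{\mathrm{bottom}}$.

The specializations of $\tilde F$ and $\tilde G$ are curved complexes. So are $V$ and $\overline V$, with $\partial=0$, because $y$ is constant on each block. Products and cones of curved complexes are curved complexes, and the morphisms between two of them form an ordinary complex. Setting $t=0$ returns us to the undeformed theory, with $u$ adjoined.

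Let $\psi:\one_\lambda\to T_\lambda$ and $\psi':\one_\lambda\to T_{\mu^0}$ be the inclusions of the top terms.

\begin{lemma}\label{lem-top}
Under \eqref{eq-cable}, $\alpha V$ and $\varphi V$ are homotopic over $R_B$ to non-zero scalar multiples of $V\psi$ and $V\psi'$, respectively.
\end{lemma}

\begin{proof}
We treat $\alpha$. The proof for $\varphi$ is the same, with two blocks in place of $N$. The top term of $VT_\lambda$ is $V\sh{p(\lambda)}$. By (W5), $\alpha V$ is a scalar multiple of $V\psi$.

Suppose that the scalar is zero. Over $\C[t^{\pm1},u]$, we then have $\tilde\alpha V\simeq u\alpha'$ for a closed morphism $\alpha'$ of homological degree $h(\lambda)-2$. Put $V_0=V\one_{S_0}$. At $u=0$, Lemma \ref{lem-thick} gives $FV_0\simeq V_0\sh{p(\lambda)}$. So $\Hom(V_0,\tilde FV_0)$ has no homology modulo $u$ in homological degrees less than $h(\lambda)$. The same holds without setting $u=0$, because this complex is bounded below and $u$ has positive homological degree. Thus $\tilde\alpha V_0\simeq0$.

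Composing with $\Psi$, we find that $\Delta_\lambda$ acts by zero on $V_0$. But $V_0\neq0$ by (W5). The variables in each block take distinct values on $V_0$, so by \eqref{eq-rectangle} the action of $\Delta_\lambda$ is an automorphism times a power of $u$. This is a contradiction.
\end{proof}

\subsection{A consequence of sharpness}

\begin{lemma}\label{lem-vanish}
Let $2k>jh(\lambda)$, and suppose that $\df_S(\beta(N,j-1,k))=0$ for some datum of type $(m,N)$. Then $\chi^k\alpha^jV:V\to G^kF^jV$ is null-homotopic as a reduced morphism at $t=0$.
\end{lemma}

\begin{proof}
By assumption, there is a closed reduced morphism $\one\to\br{\beta(N,j-1,k)}$ of degree zero with $\ev_S=1$. Append the positive braid $\gamma^{N-1}$, using the inclusion of its top term. Then multiply on the left by $\br{\sigma_1^{2k}}$. We obtain a closed reduced morphism
\[
g:T_{\mu^0}^k\to T_\lambda^j
\]
of degree $jp(\lambda)-kp(\mu^0)$ such that $\ev_S(g\circ\psi'^k)\neq0$. The top term of $T_\lambda^j$ is a shift of $\one$, and the degree zero part of $\End(\one)$ is $\C$. So $g\circ\psi'^k$ is a non-zero multiple of $\psi^j$.

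Now set $t=0$. By \eqref{eq-cable}, $Vg$ gives a reduced morphism $g':G^kV\to F^jV$. By Lemma \ref{lem-top}, we may rescale $g'$ so that
\[
g'\circ(\varphi^kV)\simeq\alpha^jV.
\]
By \eqref{eq-mu}, the morphism $g'\circ(\chi^kV):V\to F^jV$ has homological degree $jh(\lambda)-2k<0$. It is zero, because $F^j$ lies in non-negative homological degrees. Using \eqref{eq-commute}, we conclude that
\[
\chi^k\alpha^jV\simeq(G^kg')\circ(\chi^k\varphi^kV)\simeq(G^kg')\circ(\varphi^k\chi^kV)=\varphi^k\bigl(g'\circ(\chi^kV)\bigr)=0.\qedhere
\]
\end{proof}

\subsection{An eigenobject for the full twist}
For the rest of this section, we work over $\C[t,u^{\pm1}]$. All complexes of morphisms are free over $\C[t]$ and bounded below in $\delta$. Since $t$ has $\delta=1$, we have two forms of Nakayama's lemma.
\begin{enumerate}[(N1)]
\item If a complex of morphisms has no homology modulo $t$ in degrees $\delta<\delta_0$, then it has no homology in these degrees.
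\item A curved complex that is contractible modulo $t$ is contractible.
\end{enumerate}
For (N1), multiplication by $t$ is surjective on homology in the given range. For (N2), a lift of the contraction exhibits $\mathrm{id}-tg$ as a boundary, where $g$ has $\delta=-1$ and is therefore nilpotent.

We evaluate polynomials at the point $x_{a,i}=\zeta^{a+i}t$, $y_{a,i}=\zeta^aut$, which we again call $c$. A homogeneous polynomial vanishes there if and only if it vanishes at the point of Lemma \ref{lem-points}.

List the partitions $\nu>\lambda$ with $\nu_1\leq N$ as $\nu^1,\dots,\nu^r=\lambda^*$, in an order that refines dominance. Lift the maps $\alpha_{\nu^i}$ of Theorem \ref{thm-EH} to closed morphisms $\tilde\alpha_{\nu^i}:\one\to\tilde F$. Put
\[
\rho_i=\tilde\alpha_{\nu^i}\quad(i<r),\qquad\rho_r=\tilde\alpha_{\lambda^*}-\kappa u^{-D/2}\tilde\alpha,
\]
where $\kappa\in\C$. By Lemma \ref{lem-delta}, $\rho_r$ is homogeneous. Since $\Delta_\lambda(c)\neq0$, we can choose $\kappa$ so that $\Psi\circ\rho_r$ vanishes at $c$. For $i<r$, the polynomial $\Psi\circ\rho_i$ lies in $\mathcal{J}_n$ and has $\delta<\delta(\lambda)$ by Lemma \ref{lem-delta}. It vanishes at $c$ by Lemma \ref{lem-points}(b). Thus
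\begin{equation}\label{eq-rho}
(\Psi\circ\rho_i)(c)=0\qquad\text{for }1\leq i\leq r.
\end{equation}
Define
\[
L=\Cone(\rho_1)\cdots\Cone(\rho_r),\qquad E=V\overline VL.
\]

\begin{lemma}\label{lem-eigen}
$\tilde FE\simeq E\sh{p(\lambda)}$.
\end{lemma}

\begin{proof}
We show that $\Cone(\tilde\alpha)E$ is contractible. By (N2), we may set $t=0$.

Let $\mathcal{I}_i$ be the thick subcategory generated by all shifts of the $\sB_w$ with $w$ in the cells $\nu^i,\dots,\nu^r$. If $w$ lies in a cell $\nu$ with $\nu_1>N$, then $\sB_w$ is a summand of a product involving $\sB_{w_\nu}=0$, so it is zero. Hence each $\mathcal{I}_i$ is a two-sided ideal for multiplication by Soergel bimodules.

Every web in $\W(1^n,1^n)$ that passes through a composition $\nu>\lambda$ lies in $\mathcal{I}_1$. Indeed, by (W5) we may insert copies of $\overline V_{\nu'}V_{\nu'}$ at all slices $\nu'$ between vertices. This exhibits the web as a summand of a product of bimodules $\sB_{w_{\nu'}}$, one of which is $\sB_{w_\nu}$.

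By Lemma \ref{lem-top}, $\Cone(\alpha)V\overline V\simeq V\Cone(\psi)\overline V$, and this lies in $\mathcal{I}_1$. By Theorem \ref{thm-EH}, right multiplication by $\Cone(\rho_i)$ sends $\mathcal{I}_i$ into $\mathcal{I}_{i+1}$ for $i<r$. It remains to show that $\sB_w\Cone(\rho_r)\simeq0$ for $w$ in the cell $\lambda^*$.

All cells above $\lambda^*$ are zero. So Theorem \ref{thm-EH} says that $\sB_w\alpha_{\lambda^*}$ is a homotopy equivalence $\sB_w\sh{p(\lambda^*)}\to\sB_wF$. Before $u$ is adjoined, $\sB_wF$ is thus equivalent to a complex concentrated in homological degree $h(\lambda^*)$. The map $\sB_w\alpha$ has homological degree $h(\lambda)\neq h(\lambda^*)$, so it is null-homotopic. Therefore $\sB_w\rho_r\simeq\sB_w\alpha_{\lambda^*}$ is a homotopy equivalence.
\end{proof}

Fix $j,k\geq0$. Put $X=\tilde G^k\tilde F^j$ and $\delta_0=k\delta(\mu^0)+j\delta(\lambda)$.

\begin{lemma}\label{lem-lower}
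There is a constant $C$ such that, for all $e\geq0$, the complex $\Hom(\one,X^eE)$ has no homology in degrees $\delta<e\delta_0-C$.
\end{lemma}

\begin{proof}
The full twist is central in the braid group, so $\tilde F\tilde G\simeq\tilde G\tilde F$ by Theorem \ref{thm-GH}. By Lemma \ref{lem-eigen}, $X^eE\simeq\tilde G^{ke}E\sh{jep(\lambda)}$. Modulo $t$, \eqref{eq-cable} gives $G^{ke}E\simeq VT_{\mu^0}^{ke}\overline VL$.

By \eqref{eq-mu}, $\delta(\mu^a)\geq\delta(\mu^0)$ for all $a$. So, by Lemma \ref{lem-polygon}, $T_{\mu^0}^{ke}$ is built from a fixed finite set of webs whose shifts have $\delta\geq ke\delta(\mu^0)-C'$, with $C'$ independent of $e$. The factors $V$ and $\overline VL$ do not depend on $e$. This proves the lemma modulo $t$, and (N1) finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop-strict}}
Let
\[
\theta=\tilde\chi^k\tilde\alpha^j:\one\to X.
\]
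Since $\delta(\mu^1)=\delta(\mu^0)$, it has $\delta=\delta_0$. Suppose that the proposition fails for some datum. By Lemma \ref{lem-vanish}, $\theta V$ is null-homotopic as a reduced morphism at $t=0$. That statement does not involve the datum, so we may regard it as a statement about the reduction at $S_0$ in our present deformation. Reduced morphisms are free over $\C[t]$. Therefore
\[
\theta V\simeq t\theta'
\]
for a closed reduced morphism $\theta':V\to XV$ with $\delta=\delta_0-1$.

For $e\geq1$, form the composite $(X^{e-1}\theta')\circ\cdots\circ(X\theta')\circ\theta'$ and multiply it by $\varepsilon=\varepsilon_{S_0}$. This gives a closed unreduced morphism $\theta_e:V\to X^eV$ with $\delta=e\delta_0-e+M$, such that
\[
t^e\theta_e\simeq\varepsilon\cdot\theta^eV.
\]
Here $\varepsilon$ acts on $V$ as a symmetric polynomial in the variables of the first block.

Let $\eta:\one\to V\overline V$ and $\eta':V\overline V\to\one$ be the standard unit and multiplication maps of $\sB_{w_\lambda}$. Up to a non-zero constant, $\eta'\circ\eta=\prod_a\prod_{i<i'}(x_{a,i}-x_{a,i'})$. Let $\iota:\one\to L$ be the product of the $r$ morphisms
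\[
\one\xrightarrow{\ \tilde\alpha\ }\tilde F\longrightarrow\Cone(\rho_i).
\]
Then
\[
\omega_e=(\theta_e\overline VL)\circ(\eta\iota):\one\to X^eE
\]
is closed and has $\delta=e\delta_0-e+C''$, where $C''$ does not depend on $e$. By Lemma \ref{lem-lower}, $\omega_e\simeq0$ for large $e$. Multiplying by $t^e$, we get
\begin{equation}\label{eq-null}
\varepsilon\cdot\theta^e\eta\iota\simeq0\qquad\text{for large }e.
\end{equation}

We show that \eqref{eq-null} is false. Invert $t$, and let $\one_c$ be the summand of $\one_{1^n}$ on which $x_{a,i}$ acts by $\zeta^{a+i}t$. By \eqref{eq-rho}, the composite of $\rho_i\one_c$ with $\Psi\one_c:\tilde F\one_c\to\one_c$ is zero. So $\Psi\one_c$ extends to a closed morphism $\Cone(\rho_i)\one_c\to\one_c$. Apply these morphisms for $i=r,\dots,1$, then $\eta'$, and then $\Psi$ on each factor of $X^e$. We obtain a closed morphism $X^eE\one_c\to\one_c$. Its composite with $(\varepsilon\cdot\theta^e\eta\iota)\one_c$ is the scalar
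\[
\varepsilon(c)\cdot\Delta_{\mu^1}(c)^{ke}\cdot\Delta_\lambda(c)^{je+r}\cdot(\eta'\circ\eta)(c).
\]
The first factor is non-zero because the first block of $c$ is $tS_0$. The second and third are non-zero by Lemma \ref{lem-points}. The last is non-zero because the $x$-coordinates in each block are distinct. Since $\End(\one_c)=\C[t^{\pm1},u^{\pm1}]$ has zero differential, this contradicts \eqref{eq-null}. \qed

\section{Proofs of the Main Theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{thm-threshold}]
For $\beta(l,j,k)$, we have $w-l+1=l(l-1)j-2k$. So the difference between the two sides of \eqref{eq-bennequin} is $2d(j,k)$. Recall that $d(j,0)=0$. Parts (a) and (b) follow from Proposition \ref{prop-window} by induction on $k$. In the range of part (c), $d(j,k)$ is independent of $k$ by Proposition \ref{prop-window}, and it is positive for large $k$ by Proposition \ref{prop-strict}.
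\end{proof}

\begin{lemma}\label{lem-top-slice}
For all $l,j,k$, there is a topologically slice knot $J(l,j,k)$ such that
\[
s_{P,S}(J(l,j,k))=2\,\df_S(\beta(l,j,k))
\]
for every datum of every type.
\end{lemma}

\begin{proof}
By a theorem of Borodzik and Feller \cite{BF}, $K=K(l,j,k)$ is topologically concordant to a strongly quasipositive knot $K'$. Let $g$ be the genus of $K'$. The positive untwisted Whitehead double $\mathrm{Wh}$ of the right-handed trefoil is strongly quasipositive of genus one \cite{Rudolph} and topologically slice \cite{FQ}. Let $J(l,j,k)$ represent the class
\[
K-K'+\bigl(g-\tfrac12l(l-1)j+k\bigr)\,\mathrm{Wh}
\]
in the smooth concordance group. It is topologically slice. The formula follows from Definition \ref{def-s} and Proposition \ref{prop-basic}(a), (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-independence}]
Consider a non-trivial finite linear combination. Let $N$ be the largest rank that occurs in it, and let $m$ be the smallest color that occurs with this rank. Put $D=Nm(N-m)$. If $m<m'\leq N/2$, then $Nm'(N-m')\geq D+2$.

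Choose a large even number $j$, define $k$ by $2k=j(D+1)$, and let $J=J(N,j,k)$. By Theorem \ref{thm-threshold}, $s_{P,S}(J)$ is zero for all data of rank less than $N$ and for all data of type $(m',N)$ with $m<m'\leq N/2$. It is positive for all data of type $(m,N)$. So the linear combination of the $s_{P,S}$ is non-zero on $J$.

By Proposition \ref{prop-basic}(c), the invariant $s_P^{(m)}$ of type $(m,N)$ tends to infinity on the positive multiples of $J$, while the other invariants in the combination stay bounded. This proves the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hierarchy}]
The hypothesis on $N$ is equivalent to $(m-1)(N-1)<m(N-m)$. Let $C=C(m,N,N)$. For large $j$, we can therefore choose $k$ and $k'$ with
\[
(m-1)(N-1)(Nj+1)<2k\leq jD-C,\qquad 2k'\geq jD+C.
\]
Let $J$ represent $J(N,j,k')-J(N,j,k)$. Part (i) follows from Theorem \ref{thm-threshold}(b) and (c). For a datum of color less than $m$ and of any rank, Proposition \ref{prop-uniform} shows that $\beta(N,j,k)$ and $\beta(N,j,k')$ have the same defect. This gives (ii). There are finitely many types of rank less than $N$, so (iii) follows from Theorem \ref{thm-threshold}(a) once $j$ is large.
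\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-summand}]
Choose a datum of type $(m,N)$ for each $N\geq m^2-m+2$. These data define a homomorphism $\mathcal{T}_m\to\prod_N\zed$. The knot given by Theorem \ref{thm-hierarchy} for the rank $N$ lies in $\mathcal{T}_m$, and its first non-zero coordinate is the one indexed by $N$. So the image has infinite rank. It is a countable subgroup of $\prod_N\zed$, hence free \cite{Specker}. The homomorphism onto its image therefore splits.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J. Batson, C. Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. 164 (2015), 801--841.

\bibitem{Becker} H. Becker, \emph{Khovanov-Rozansky homology via Cohen-Macaulay approximations and Soergel bimodules}, arXiv:1105.0702.

\bibitem{BF} M. Borodzik, P. Feller, \emph{Up to topological concordance links are strongly quasipositive}, J. Math. Pures Appl. 132 (2019).

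\bibitem{Cautis} S. Cautis, \emph{Clasp technology to knot homology via the affine Grassmannian}, Math. Ann. 363 (2015).

\bibitem{ETW} M. Ehrig, D. Tubbenhauer, P. Wedrich, \emph{Functoriality of colored link homologies}, Proc. Lond. Math. Soc. 117 (2018); arXiv:1703.06691.

\bibitem{EH} B. Elias, M. Hogancamp, \emph{Categorical diagonalization of full twists}, arXiv:1801.00191.

\bibitem{FQ} M. Freedman, F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{Gornik} B. Gornik, \emph{Note on Khovanov link cohomology}, arXiv:math/0402266.

\bibitem{GH} E. Gorsky, M. Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov-Rozansky homology}, Geom. Topol. 26 (2022); arXiv:1712.03938.

\bibitem{GNR} E. Gorsky, A. Negu\c{t}, J. Rasmussen, \emph{Flag Hilbert schemes, colored projectors and Khovanov-Rozansky homology}, Adv. Math. 378 (2021).

\bibitem{HL} D. Hubbard, C. R. S. Lee, \emph{Stability and triviality of the transverse invariant from Khovanov homology}, arXiv:1807.04864.

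\bibitem{Lee} E. S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. 197 (2005).

\bibitem{Lewark} L. Lewark, \emph{Rasmussen's spectral sequences and the $\slf_N$-concordance invariants}, Adv. Math. 260 (2014), 59--83.

\bibitem{LL} L. Lewark, A. Lobb, \emph{New quantum obstructions to sliceness}, Proc. Lond. Math. Soc. 112 (2016).

\bibitem{Lobb} A. Lobb, \emph{A slice genus lower bound from $sl(n)$ Khovanov-Rozansky homology}, Adv. Math. 222 (2009).

\bibitem{QR} H. Queffelec, D. E. V. Rose, \emph{The $\slf_n$ foam 2-category: a combinatorial formulation of Khovanov-Rozansky homology via categorical skew Howe duality}, Adv. Math. 302 (2016).

\bibitem{Ras} J. Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. 182 (2010).

\bibitem{RW} D. E. V. Rose, P. Wedrich, \emph{Deformations of colored $\slf(N)$ link homologies via foams}, Geom. Topol. 20 (2016); arXiv:1501.02567.

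\bibitem{Roz} L. Rozansky, \emph{An infinite torus braid yields a categorified Jones-Wenzl projector}, Fund. Math. 225 (2014).

\bibitem{Rudolph} L. Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. 29 (1993).

\bibitem{Schuetz} D. Sch\"utz, \emph{On variations of $s$-invariants from $\slf_3$-link homology}, arXiv:2504.07806.

\bibitem{Specker} E. Specker, \emph{Additive Gruppen von Folgen ganzer Zahlen}, Portugaliae Math. 9 (1950).

\bibitem{Wedrich} P. Wedrich, \emph{Exponential growth of colored HOMFLY-PT homology}, Adv. Math. 353 (2019).

\bibitem{Wu-filt} H. Wu, \emph{On the quantum filtration of the Khovanov-Rozansky cohomology}, Adv. Math. 221 (2009).

\bibitem{Wu-color} H. Wu, \emph{A colored $\slf(N)$ homology for links in $S^3$}, Dissertationes Math. 499 (2014).

\bibitem{Wu-equi} H. Wu, \emph{Equivariant colored $\slf(N)$-homology for links}, arXiv:1002.2662.

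\bibitem{Wu-gen} H. Wu, \emph{Generic deformations of the colored $\slf(N)$-homology for links}, Algebr. Geom. Topol. 11 (2011), 2037--2106.

\end{thebibliography}

\end{document}
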